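\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Weakly fluctuating interactions destroy dynamical localization:\\
rigorous strong and weak chaos bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spreading laws of the nonlinear kicked rotor rest on simulations and on a
scaling argument with a stochastic force. We keep the full nonlinear map and
include this force as an arbitrarily weak, site-dependent fluctuation $\sigma$
of the interaction strength. We prove that every wave packet then spreads
without end. The mean time to reach a width $W$, measured by a high moment, is
at most $W^4/\sigma^2$ up to an arbitrarily small power. This gives the strong
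chaos law $W^2\sim t^{1/2}$ as a lower bound at constant $\sigma$, and the weak
chaos law $t^{1/3}$ if $\sigma$ fades like $t^{-1/6}$. The energy grows at least
as a power of time, and there is no self-trapping. A ring of $N$ sites is filled
within a time $N^4/\sigma^2$, up to a logarithm. The bounds hold for every
nonzero kick strength, every mean nonlinearity and every sequence of rotation
phases.
\end{abstract}

\section*{Introduction}

Quantum interference stops the chaotic diffusion of a kicked rotor
\cite{casati}. This dynamical localization is the momentum space analogue of
Anderson localization \cite{fgp}, and experiments with kicked gases show that
interactions can break it \cite{cao,seetoh}. A standard model for the effect is
Shepelyansky's nonlinear map \cite{shep}. Gligori\'c, Bodyfelt and Flach
\cite{gbf} simulated this map and found that the energy grows as $t^{1/2}$
(strong chaos) and later as $t^{1/3}$ (weak chaos). They saw no self-trapping,
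and nearly the same behavior for quasiperiodic and random phases. Their
explanation treats the nonlinear term as a stochastic force
\cite{fks,flach}. The same picture has been tested numerically \cite{mf} and
developed into a kinetic theory \cite{basko}, and the exponent $1/3$ has been
followed to very long times in nonlinear quantum walks \cite{vff}.

None of these arguments is a proof. The mathematical results on related chains
limit spreading from above. They give localization for long times
\cite{wz,mi}, and a decay of the packet maximum slower than any power when
there is no linear hopping \cite{droeck}. We know of no proven lower bound for
the map, even when the stochastic force is granted. The case of a noise with
prescribed strength, which produces normal diffusion \cite{ott,schenker}, does
not help. There the equation is linear and can be averaged. Here the noise
depends on the state and vanishes in the tails, the moment equations do not
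close, and the deterministic nonlinearity acts much faster than the noise does.
A continuum equation with fluctuating nonlinearity has recently been studied in
\cite{sw}.

In this paper we turn the stochastic force argument of \cite{gbf} into lower
bounds that hold for all times and all initial states. The deterministic
nonlinearity is kept and may be arbitrarily large. The fluctuation may be
arbitrarily small and may die out in time, but it may not vanish identically:
the strictly deterministic problem stays open. We first describe the model and
state the spreading bounds. The proofs follow, and we end with their
consequences and limits.

\section*{Model}

The amplitudes $A_n$ of the momentum states $n\in\mathbb Z$ evolve by
\begin{equation}
A_n(t+1)=\sum_m K_{n-m}\,e^{-i\vartheta_m+i\Theta_m(t)}A_m(t),\qquad
\Theta_m(t)=\bigl(\beta+\sigma\xi_m(t)\bigr)\abs{A_m(t)}^2 .
\label{map}
\end{equation}
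Here $K_j=(-i)^jJ_j(k)=K_{-j}$ describes a kick of strength $k\ne0$, and
$\beta$ is any real number. The phases $\vartheta_m$ are an arbitrary fixed
sequence. This covers $\vartheta_m=\tau m^2/2$ and every realization of random
phases. The $\xi_m(t)$ are independent standard normal variables, and
$0<\sigma\le1$. For $\sigma=0$, Eq.~(\ref{map}) is the map of
\cite{shep,gbf}. The linear rotor is the unitary operator
$U_{nm}=K_{n-m}e^{-i\vartheta_m}$, and it is not affected by the noise.

We write $I_n=\abs{A_n}^2$. The norm $\sum_nI_n=1$ is conserved. A packet is
described by its widths, its energy and its participation number,
\begin{equation}
L_q=\Bigl(\sum_n\abs n^qI_n\Bigr)^{1/q}\quad(q\ge1),\qquad
E=\tfrac12L_2^2,\qquad P=1\Big/\sum_nI_n^2 .
\end{equation}
Moments are thus taken about zero momentum, and $E$ is the kinetic energy.
Brackets denote expectations, and $\|\cdot\|$ is the $\ell^2$ norm. Unless
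stated otherwise, the positive constants $c,C$ depend only on $k,\beta,q$. They
may change from line to line.

Besides unitarity we use two properties of the kick. One is
$\abs{K_j}\le Ce^{-\abs j}$. The other is that, for some $j_0\ge1$,
\begin{equation}
0<\abs{K_{j+1}}\le\tfrac12\abs{K_j}\qquad(j\ge j_0).
\label{kick}
\end{equation}
Both follow from $J_j(k)\sim(k/2)^j/j!$ as $j\to\infty$.

\section*{Regimes of Spreading}

A packet of width $W$ has density $n\sim1/W$. In \cite{gbf} each mode is assumed
to feel a random force of size $\beta\mathcal P\,n^{3/2}$, where $\mathcal P$ is
a resonance probability. The random term in Eq.~(\ref{map}) is a
norm-conserving force of this size if $\sigma=\abs\beta\mathcal P$. The scaling
argument then predicts
\begin{equation}
t\sim W^4/\sigma^2 .
\label{scaling}
\end{equation}
Strong chaos corresponds to constant $\sigma$, and weak chaos to
$\sigma\sim n\sim t^{-1/6}$. Our main result bounds the spreading time by
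Eq.~(\ref{scaling}), with corrections to the exponents that vanish for high
moments.

\begin{theorem}\label{t1}
Let $W\ge1$, and let $t_W$ be the first time at which $L_q>W$. For every initial
state,
\begin{equation}
\avg{t_W}\le C\,\frac{W^{z_q}}{\sigma^{y_q}},\qquad
z_q=4+\frac6q+\frac1{q+1},\qquad y_q=2+\frac4q+\frac2{q+1}.
\label{main}
\end{equation}
Let the noise be $\sigma=\sigma_02^{-\gamma j}$ for $2^j\le t<2^{j+1}$, with
$0<\sigma_0\le1$ and $\gamma\ge0$. If $0<a<(1-\gamma y_q)/z_q$, then almost
surely $\max_{t\le T}L_q(t)\ge T^a$ for all large $T$.
\end{theorem}

As $q\to\infty$, the exponent of $L_q^2$ tends to $1/2-\gamma$. It equals $1/2$
for constant noise and $1/3$ for $\gamma=1/6$. At constant noise the fourth
moment already outgrows the weak chaos law, since $z_4=5.7<6$. For the energy,
$z_2=22/3$ gives every exponent below $3/11$. This improves to a value above
$1/3$ when the linear rotor is dynamically localized.

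\begin{theorem}\label{t2}
Let $\sigma$ be constant and $A(0)$ have finite support. Assume that for some
$C_0,b_0,\ell_0>0$,
\begin{equation}
\abs{(U^t)_{nm}}\le C_0(1+\abs m)^{b_0}e^{-\abs{n-m}/\ell_0}
\qquad\text{for all }n,m\text{ and }t\ge0 .
\label{DL}
\end{equation}
Then for every $\alpha<4/11$, almost surely $\max_{t\le T}E(t)\ge T^\alpha$ for
all large $T$.
\end{theorem}

Eq.~(\ref{DL}) is a hypothesis, and it is used nowhere else. For localization
theorems on linear rotors see \cite{bourgain,shiwen}. Moments can grow while
part of the norm stays behind. The next result excludes this.

\begin{theorem}\label{t3}
Let $\sigma$ be constant. Then $T^{-1}\sum_{t<T}\avg{I_n(t)}\to0$ as
$T\to\infty$, uniformly in $n$, in the phases and in the initial state.
Moreover, almost surely $T^{-1}\sum_{t<T}I_n(t)\to0$ for every $n$.
\end{theorem}

On a finite lattice, Eq.~(\ref{scaling}) can be proved for the whole packet with
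the loss of only a logarithm. On a ring of $N$ sites, $K_j$ is replaced by
$\sum_lK_{j+lN}$.

\begin{theorem}\label{t4}
Let $N\ge N_0(k)$, $T\ge3$ and $\Delta=N^4\ln(T/\sigma)/(\sigma^2T)\le1$. For
every initial state on the ring,
\begin{equation}
\max_n\Bigl|\frac NT\sum_{t<T}\avg{I_n(t)}-1\Bigr|\le C\sqrt\Delta,\qquad
\frac1T\sum_{t<T}\avg{\frac N{P(t)}}\le2+C\sqrt\Delta .
\label{ring}
\end{equation}
\end{theorem}

By the second bound, individual packets occupy a finite fraction of the ring.
The flat profile is therefore not produced by a narrow packet that wanders. The
constant $2$ is the value for a completely random state at large $N$.

\section*{Rigorous Results}

The proofs compare two entropies. Keeping a packet confined to width $W$
produces entropy at a rate of at least $c\sigma^2/W^3$, while such a packet can
hold an entropy of only about $W$. Bounding gradients by entropy production is
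a standard step in the theory of hydrodynamic limits \cite{gpv}. It cannot be
applied directly here, because the lattice is infinite and a sharp initial state
has entropy $-\infty$. We therefore blur the state by a Gaussian, as in the
Wehrl entropy \cite{wehrl}. The blur commutes with the kick but not with the
nonlinearity. The main work is to show that the noise compensates for this
mismatch.

\subsection*{The blurred entropy}

Fix $0<\epsilon\le\delta\le1$ and put $\eta=\sigma^2\epsilon^2$. Let $Z_n$ be
independent, centered, circular complex Gaussians with $\avg{\abs{Z_n}^2}=\eta$.
For a random normalized state $A$ with law $\mu$, let $S(\mu)$ be the mutual
information between $A$ and $Y=A+Z$. We use four standard facts
\cite{pinsker,cover}.
\begin{enumerate}
\item[(i)] $S$ is the limit of
$S_\Lambda=-\int f\ln f-\abs\Lambda\ln(\pi e\eta)$ as the finite set $\Lambda$
increases to $\mathbb Z$. Here $f$ is the density of $(Y_n)_{n\in\Lambda}$.
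\item[(ii)] $S$ is unchanged by $A\mapsto UA$, because $UZ$ has the law of $Z$.
\item[(iii)] $0\le S(\mu)\le\sum_n\ln(1+\avg{I_n}_\mu/\eta)\le1/\eta$.
\item[(iv)] For $0<\lambda<1$, the difference
$S((1-\lambda)\mu+\lambda\nu)-(1-\lambda)S(\mu)-\lambda S(\nu)$ lies between $0$
and $-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$. It is the information that
$Y$ carries about the choice between $\mu$ and $\nu$.
\end{enumerate}

\begin{lemma}\label{l1}
Let $\mu'$ be the law of $e^{i\Theta}A$ when $A$ has law $\mu$. There are
numbers $d_m\ge0$ such that
\begin{align}
\frac{\sigma^2}4\sum_md_m^2&\le S(\mu')-S(\mu)+\sum_m\avg{\varphi(I_m)}_\mu ,
\label{prod}\\
\bigl|\avg{A_m\bar A_{m'}}_{\mu'}\bigr|&\le C(d_m+d_{m'})\qquad(m\ne m').
\label{coh}
\end{align}
Here $\varphi(I)=C\delta I$ for $I\le\delta^2\eta$, and
$\varphi(I)=C_\delta\min(I,\epsilon)$ otherwise. Only the constant $C_\delta$
depends on $\delta$.
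\end{lemma}

\noindent\emph{Proof.} The nonlinear step acts site by site, so we first
restrict it to a finite set $\Lambda$. Let $B_m$ be independent Brownian
motions. For $0\le s\le1$ put
\[
A_m(s)=e^{iI_m(\beta s+\sigma B_m(s))}A_m,\qquad
Y_m(s)=e^{iI_m(\beta s+\sigma B_m(s))}(A_m+Z_m).
\]
The law of $A(s)$ runs from $\mu$ to $\mu'$. By rotation invariance,
$Y(s)-A(s)$ is a copy of $Z$ independent of $A(s)$. The variables $I_m$ and
$X_m=\abs{Y_m}^2$ do not depend on $s$. The density $f$ of $Y(s)$ is a mixture
of Gaussians with bounded means. Hence $\ln f$ is smooth with polynomially
bounded derivatives, which justifies the differentiations below.

Let $\partial_m$ be the derivative with respect to the phase of $Y_m$, and
define
\[
u_m=(\partial_m\ln f)(Y(s)),\qquad
\mathcal D_m(s)=\avg{X_m^2u_m^2},\qquad
d_m^2=\int_0^1\mathcal D_m(s)\,ds .
\]
It\^o's formula gives $dS_\Lambda/ds=\sum_m\Gamma_m$. Dropping the index $m$,
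\begin{equation}
\Gamma=-\beta\avg{Iu}-\frac{\sigma^2}2\avg{I^2\partial u}.
\label{gamma}
\end{equation}

\emph{Integration by parts.} If $b$ depends only on the moduli of $Y$, then
\begin{equation}
\avg{b\,\partial F(Y)}=-\avg{b\,u\,F(Y)}.
\label{ibp1}
\end{equation}
If $b$ depends on both $I$ and $X$, we can integrate by parts either in $Z_m$
or, for $I>0$ and $s>0$, in $B_m(s)$. This gives
\begin{equation}
\avg{b\,\partial F(Y)}=-\avg{b\,\zeta F(Y)},\qquad
\zeta=\zeta_1=-\frac2\eta\,\mathrm{Im}(\bar A_mZ_m)\quad\text{or}\quad
\zeta=\zeta_2=-\frac{B_m(s)}{\sigma Is}.
\label{ibp2}
\end{equation}
Both identities hold conditionally on $A$, so the choice of $\zeta$ may depend
on $I$ and $s$. Since $f$ is a mixture of Gaussians,
$u=\avg{\zeta_1\,|\,Y}$. We also have
\begin{equation}
\abs{\zeta_1}\le\frac2\eta\abs Z\sqrt{\min(I,X)},\qquad
\abs{I-X}\le\abs Z\bigl(2\sqrt{\min(I,X)}+\abs Z\bigr).
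\label{elem}
\end{equation}

Let $\psi(X)=X\one_{X>M\eta}$, with $M$ to be fixed. By Eq.~(\ref{ibp1}) with
$F=1$, $\avg{\psi u}=0$. Let $\omega=e^{(\abs Z^2-X)/\eta}$. Given $A$ and $B$,
this weight turns the law of $Y_m$ into a centered Gaussian, which is rotation
invariant. As $u$ is a phase derivative,
$\avg{\psi\,\omega\,u\,\one_{I\le\eta}}=0$ as well. We add these two null terms
to Eq.~(\ref{gamma}) and write $I^2=X^2+(I^2-X^2)$. Eqs.~(\ref{ibp1}) and
(\ref{ibp2}) then yield
\[
\Gamma=\frac{\sigma^2}2\mathcal D+\avg{\varrho u},\qquad
\varrho=\beta\chi+\frac{\sigma^2}2(I^2-X^2)\zeta,\qquad
\chi=\psi(X)\bigl(1-\omega\one_{I\le\eta}\bigr)-I .
\]
Introduce the weight $V=\sigma^2X^2+\delta\eta\one_{X\le\epsilon}$. Because
$\eta=\sigma^2\epsilon^2$, it satisfies
\begin{equation}
V\ge\sigma^2X^2,\qquad V\ge\delta\eta,\qquad
\frac{\min(I,X)}V\le\frac{\min(I,\epsilon)}{\delta\eta}.
\label{weight}
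\end{equation}
From $\abs{\varrho u}\le Vu^2/4+\varrho^2/V$ and Jensen's inequality for
$u=\avg{\zeta_1\,|\,Y}$,
\begin{equation}
\Gamma\ge\frac{\sigma^2}4\mathcal D
-\frac{\delta\eta}4\avg{\zeta_1^2\one_{X\le\epsilon}}
-2\beta^2\avg{\frac{\chi^2}V}
-\frac12\avg{\frac{\sigma^4(I^2-X^2)^2\zeta^2}V}.
\label{three}
\end{equation}

\emph{The three errors.} We estimate them conditionally on $A$, and write
$Z=\sqrt\eta\,g$. By Eq.~(\ref{elem}) the first is at most
$\delta\min(I,\epsilon)$.

For the second, let first $I\le\eta$. Then
\[
\abs{1-\omega}\le\sqrt{I/\eta}\,(1+2\abs g)e^{1+2\abs g},\qquad
\psi\le\eta(1+\abs g)^2\one_{(1+\abs g)^2>M}.
\]
We fix $M$, depending only on $\delta$, so large that
$\avg{\psi^2(1-\omega)^2}\le\delta^2\eta I$. This gives
$\avg{\chi^2/V}\le2\delta I+2I^2/(\delta\eta)$. The right side is at most
$4\delta I$ if $I\le\delta^2\eta$, and at most $4I/\delta$ otherwise. Now let
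$I>\eta$. Then $\abs\chi\le\abs{I-X}+M\eta$, and Eqs.~(\ref{elem}) and
(\ref{weight}) give
$\avg{\chi^2/V}\le C_\delta(\min(I,\epsilon)+\eta)\le2C_\delta\min(I,\epsilon)$.

For the third, $I\le2X+2\abs Z^2$ and $\eta\le\delta$ imply
$\sigma^2(I+X)^2/V\le18+8\abs g^4$. By Eq.~(\ref{elem}) the error is at most
\[
C\sigma^2\eta(I+\eta)\avg{(1+\abs g)^8\zeta^2}.
\]
For $I\le\eta$ we take $\zeta_1$ and obtain $C\eta I\le C\delta I$. For $I>\eta$
we take the better of $\zeta_1$ and $\zeta_2$ and obtain
\[
C\min\Bigl(I^2,\frac\eta{Is}\Bigr)\le C\min\bigl(I,\sqrt{\eta/s}\bigr).
\]
Its integral over $s$ is at most $C\min(I,\epsilon)$. Integrating
Eq.~(\ref{three}) and summing over $m$ proves Eq.~(\ref{prod}) for $S_\Lambda$.

\emph{Coherences.} Let $m\ne m'$ and $F=Y_m\bar Y_{m'}H$. Suppose that $H$ is a
monomial times a function of the moduli, and that $\partial_mF=ilF$,
$\partial_{m'}F=il'F$ with nonzero integers $l,l'$. Apply Eq.~(\ref{ibp1}) at
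site $m$ on the event $X_m\ge X_{m'}$, where $\abs F\le X_m\abs H$. Apply it at
site $m'$ on the complement. The Cauchy--Schwarz inequality gives
\begin{equation}
\abs{\avg F}\le\avg{\abs H^2}^{1/2}
\bigl(\sqrt{\mathcal D_m}+\sqrt{\mathcal D_{m'}}\bigr).
\label{mono}
\end{equation}
Put $\rho(s)=\avg{A_m(s)\bar A_{m'}(s)}=\avg{Y_m\bar Y_{m'}}$. Its derivative is
\[
\dot\rho=\avg{\bigl[i\beta(I_m-I_{m'})-\tfrac12\sigma^2(I_m^2+I_{m'}^2)\bigr]
A_m(s)\bar A_{m'}(s)}.
\]
Given $A(s)$, the means of $(X-2\eta)Y$ and $(X^2-6\eta X+6\eta^2)Y$ are
$IA(s)$ and $I^2A(s)$. So $\dot\rho=\avg{Y_m\bar Y_{m'}H}$, where $H$ is a
polynomial in $X_m,X_{m'}$ with $\avg{\abs H^2}\le C$. Now
$\abs{\rho(1)}\le\int_0^1(\abs\rho+\abs{\dot\rho})\,ds$ and Eq.~(\ref{mono})
give Eq.~(\ref{coh}).

By (iii) and Eq.~(\ref{prod}), the $d_m$ are bounded uniformly in $\Lambda$. Let
$\Lambda$ increase to $\mathbb Z$ along a sequence on which they all converge.
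Fact (i) and Fatou's lemma complete the proof. \hfill$\square$

\subsection*{The cost of confinement}

Let $t_*\ge1$ be a bounded stopping time, $\mathcal T=\avg{t_*}$, and let $\nu$
be the law of $A(t_*)$. Define the occupation measure $\mu$ and its profile $w$
by
\[
\avg F_\mu=\frac1{\mathcal T}\Bigl\langle\sum_{t<t_*}F(A(t))\Bigr\rangle,\qquad
w_n=\avg{I_n}_\mu,\qquad(\nabla w)_n=w_{n+1}-w_n .
\]

\begin{lemma}\label{l2}
With the $d_m$ of Lemma~\ref{l1},
\begin{equation}
\|d\|^2+\|\nabla w\|^2+\sup_nw_n^3\le\frac C{\sigma^2}
\Bigl[\frac{S(\nu)+1+\ln(1+\mathcal T)}{\mathcal T}
+\sum_n\avg{\varphi(I_n)}_\mu\Bigr].
\label{balance}
\end{equation}
On a large ring the same holds without the term $\sup_nw_n^3$.
\end{lemma}

\noindent\emph{Proof.} One step of the map sends $\mu$ to the image $\mu''$ of
$\mu'$ under $U$. The event $t<t_*$ is independent of $\xi(t)$, so
\begin{equation}
\mathcal T\mu''+\mu_0=\mathcal T\mu+\nu ,
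\label{stat}
\end{equation}
where $\mu_0$ is the point mass at $A(0)$. Divide by $1+\mathcal T$. Apply the
lower bound in (iv) to the left side and the upper bound to the right side. With
(ii) this gives
\[
S(\mu')-S(\mu)\le[S(\nu)+1+\ln(1+\mathcal T)]/\mathcal T .
\]
Eq.~(\ref{prod}) now bounds $\|d\|^2$ as claimed.

Let $w''$ be the profile of $\mu''$. By Eq.~(\ref{stat}),
$\sum_n\abs{w''_n-w_n}\le2/\mathcal T$. The nonlinear step does not change the
profile. Expanding $\abs{(UA)_n}^2$ therefore gives
\begin{equation}
\sum_nw_n(w''_n-w_n)=-\frac12\sum_{n,j}\abs{K_j}^2(w_{n+j}-w_n)^2
+\sum_{m\ne m'}G_{mm'}\avg{A_m\bar A_{m'}}_{\mu'},
\label{dirichlet}
\end{equation}
with the Hermitian matrix $G_{mm'}=\sum_nw_nU_{nm}\bar U_{nm'}$. A unit step is
the difference of the steps $j_0+1$ and $j_0$. By Eq.~(\ref{kick}) the first
term on the right is thus at most $-c\|\nabla w\|^2$. For $m\ne m'$, unitarity
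lets us replace $w_n$ by $w_n-w_m$ in $G_{mm'}$. Hence
\[
\sum_{m'\ne m}\abs{G_{mm'}}\le C\sum_j\abs{K_j}\abs{w_{m+j}-w_m},
\]
and the $\ell^2$ norm of this sequence is at most $C\|\nabla w\|$. With
Eq.~(\ref{coh}) we find
$c\|\nabla w\|^2\le2/\mathcal T+C\|d\|\|\nabla w\|$, that is,
$\|\nabla w\|^2\le C(\|d\|^2+1/\mathcal T)$.

On the line, $\sup w^2\le2\|w\|\|\nabla w\|$ and $\|w\|^2\le\sup w$. These
combine to Nash's inequality \cite{nash} in the form
$\sup w^3\le4\|\nabla w\|^2$. \hfill$\square$

\subsection*{Spreading times: proof of Theorem~\ref{t1}}

We may assume $t_W\ge1$. Take $\delta=1$ and $t_*=\min(t_W,T)$, with $T\ge1$
arbitrary. Then $\sum\abs n^qw_n\le W^q$. At least half of the weight of $w$
lies in $\abs n\le2W$, so
\begin{equation}
\sup_nw_n\ge1/(10W).
\label{peak}
\end{equation}
Splitting the sum at $\abs n=(W^q/\epsilon)^{1/(q+1)}$ gives
\begin{equation}
\sum_n\avg{\varphi(I_n)}_\mu\le C\sum_n\min(w_n,\epsilon)
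\le C(W\epsilon)^{q/(q+1)} .
\label{err}
\end{equation}

By the decay of $K_j$, one step multiplies $\sum(1+\abs n)^qI_n$ by at most a
constant. This sum is therefore at most $CW^q$ at time $t_*$. We use
\begin{equation}
\ln(1+x)\le\ln(1/\lambda)+\lambda x\qquad(0<\lambda\le1)
\label{log}
\end{equation}
in (iii), with $\lambda_n=\min\{1,(1+\abs n)^q/R^q\}$ and
$R=(W^q/\eta)^{1/(q+1)}$. The result is $S(\nu)\le CR$.

Put $\Omega=W^3/\sigma^2$ and $\epsilon=c_0W^{-1}\Omega^{-(q+1)/q}$. For a small
constant $c_0$, the term (\ref{err}) is absorbed by the left side of
Eq.~(\ref{balance}), in view of Eq.~(\ref{peak}). What remains is
\[
\mathcal T\le C\Omega\,[R+\ln(1+\mathcal T)],\qquad
R=C\bigl(W^{q+2}/\sigma^2\bigr)^{1/(q+1)}\Omega^{2/q}.
\]
Eq.~(\ref{log}) with $\lambda=1/(2C\Omega)$ removes the logarithm, because
$\ln\Omega\le CR$. So $\mathcal T\le C\Omega R$, and $T\to\infty$ gives
Eq.~(\ref{main}).

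This bound is uniform in the initial state. We may thus apply it from time $2^j$
on, with $W=2^{(j+2)a}$. By Markov's inequality, the probability that $L_q\le W$
throughout $[2^j,2^{j+1}]$ is at most a constant times
$2^{j(az_q+\gamma y_q-1)}$. This is summable, and the Borel--Cantelli lemma
gives the second statement. \hfill$\square$

\subsection*{A localized linear rotor: proof of Theorem~\ref{t2}}

Localization reduces the number of sites that can store entropy. In this proof
constants may also depend on $\sigma$ and on Eq.~(\ref{DL}). Take $q=2$,
$\delta=1$, $0<a<2/11$, a large $T$, and
\[
W=T^a,\qquad t_*=\min(t_W,T),\qquad R=(TW^2)^{1/3}\ln T .
\]
Set $\Theta=0$ from time $t_*$ on, which does not affect $A(t_*)$. Before $t_*$
we have $I_n\le W^2/R^2$ for $\abs n>R$. At these sites the root mean square of
$e^{i\Theta_n}-1$, given the past, is at most
$\kappa=\sqrt{1+\beta^2}\,W^2/R^2$.

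Let $\Pi_x$ project onto $\abs n>x$. By Eq.~(\ref{DL}) there is $\ell=C\ln T$
with $\|\Pi_{x+\ell}U^t(1-\Pi_x)\|\le T^{-7}$ for all $x\le T$ and $t\ge0$. Fix
a time $t_0$ and $R\le x\le2R$. Evolve $\phi(t_0)=(1-\Pi_x)A(t_0)$ with the same
unitaries $Ue^{i\Theta(t)}$ as $A$. Then
\[
\phi(t)=U^{t-t_0}\phi(t_0)+\sum_{s=t_0}^{t-1}U^{t-s}(e^{i\Theta(s)}-1)\phi(s).
\]
Let $h_j$ be the maximum of $\avg{\|\Pi_{x+j\ell}\phi(t)\|^2}^{1/2}$ over
$0\le t-t_0\le\min(T,1/2\kappa)$. Splitting $\phi(s)$ at $x+j\ell$ gives
$h_{j+1}\le3T^{-6}+h_j/2$. Hence $h_j\le7T^{-6}$ for
$j=\lceil6\log_2T\rceil$. The norm of $A-\phi$ is constant. During such a time
interval, the root mean square norm of $A$ beyond $x+C\ln^2T$ therefore exceeds
its initial value beyond $x$ by at most $7T^{-6}$.

Start from $x=R$, which lies beyond the support of $A(0)$. At most
$CR/\ln^3T$ intervals cover $[0,T]$, so $x$ stays below $2R$. It follows that
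$\avg{\|\Pi_{2R}A(t)\|^2}\le49T^{-10}$ for all $t\le T$. Summing over $t$ gives
$\avg{\|\Pi_{2R}A(t_*)\|^2}\le49T^{-9}$.

Now choose $\epsilon=T^{-3}$. By (iii), $S(\nu)\le CR\ln T$, and the term
(\ref{err}) is at most $C/T$. Eqs.~(\ref{balance}) and (\ref{peak}) give
$\mathcal T\le CW^3R\ln T$. Thus
\[
\mathrm{Prob}(t_W>T)\le\mathcal T/T\le CW^{11/3}T^{-2/3}\ln^2T ,
\]
which decays as a power of $T$. Apply the Borel--Cantelli lemma along $T=2^j$,
with $a$ chosen so that $2a>\alpha$. \hfill$\square$

\subsection*{Absence of self-trapping: proof of Theorem~\ref{t3}}

Take $t_*=T$. Fix $\delta$ and an integer $H\ge1$. Choose
$\delta\ge\epsilon_1>\dots>\epsilon_H>0$ so that the intervals
$(\delta^2\sigma^2\epsilon_j^2,\,H\epsilon_j]$ are disjoint. For at least one
$j$, the sites whose $I_n$ lies in the $j$th interval carry a mean norm of at
most $1/H$ under $\mu$. Use $\epsilon=\epsilon_j$. At sites with
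$I_n>H\epsilon$ we have $\min(I_n,\epsilon)\le I_n/H$. Therefore
\[
\sum_n\avg{\varphi(I_n)}_\mu\le C\delta+2C_\delta/H,\qquad
S(\nu)\le1/(\sigma^2\epsilon_H^2).
\]
In Eq.~(\ref{balance}) let $T\to\infty$, then $H\to\infty$, then $\delta\to0$.
This shows $\sup_nw_n\to0$, uniformly in the initial state and the phases.

Finally, cut time into blocks of a large fixed length. By the uniformity just
proved, the average of $I_n$ over a block has an arbitrarily small conditional
mean given the past. The strong law for bounded martingale differences gives the
almost sure statement. \hfill$\square$

\subsection*{Equipartition on a ring: proof of Theorem~\ref{t4}}

Take $t_*=T$, $\delta=1$ and $\epsilon=1/T$, and note that $T\ge N^4$. Then
$S(\nu)\le N\ln(1+1/\eta)$ and $\sum_n\varphi(I_n)\le CN/T$. Lemma~\ref{l2}
gives
\begin{equation}
\|d\|^2+\|\nabla w\|^2\le C\Delta/N^3 .
\label{ringd}
\end{equation}
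The first bound in Eq.~(\ref{ring}) follows from
$\abs{w_n-1/N}\le\sqrt N\|\nabla w\|$.

For the second bound we repeat the argument for $A\otimes A$. For an unordered
pair $x=\{m,r\}$ put $\Psi_x=\sqrt2A_mA_r$ if $m\ne r$, and $\Psi_x=A_m^2$ if
$m=r$. Let
\[
v_x=\avg{\abs{\Psi_x}^2}_\mu,\qquad p=\sum_mv_{\{m,m\}}=\avg{1/P}_\mu .
\]
Then $\sum_xv_x=1$, $v_x\le p$ and $p\ge1/N$. The distance $\abs{x-x'}$ from $x$
to $x'=\{m',r'\}$ is $\abs{m-m'}+\abs{r-r'}$, measured on the ring and with the
labels chosen to minimize it. The gradient $\nabla v$ collects the differences
between pairs at distance one. The kick acts on $\Psi$ by a unitary matrix with
$\abs{\mathsf K_{xx'}}\le Ce^{-\abs{x-x'}}$.

\emph{Coherences.} For $x\ne x'$ let
$\rho_{xx'}=\avg{\Psi_x\bar\Psi_{x'}}_{\mu'}$. Averaging over the Brownian
motions after time $s$ multiplies this monomial in $A(s)$ by a Lipschitz
function of the intensities, of modulus at most one. Replacing $A(s)$ by $Y(s)$
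then costs at most $C\sqrt\eta$. Put $a_m^2=\avg{X_m^2}$, so that
$\|a\|^2\le Cp$. If $x$ and $x'$ have no common site, apply Eq.~(\ref{mono}) at
$m,m'$. If they share a site, apply it at the two remaining sites. After
integration over $s$, both cases give
\[
\abs{\rho_{xx'}}\le C\bigl[(d_m+d_{m'})(a_r+a_{r'})
+(d_r+d_{r'})(a_m+a_{m'})+\sqrt\eta\,\bigr].
\]
By Eq.~(\ref{ringd}) it follows that
\[
Q^2:=\sum_{x\ne x'}e^{-\abs{x-x'}/2}\abs{\rho_{xx'}}^2
\le C(\|d\|^2p+N^2\eta)\le C\Delta p/N^3 .
\]

\emph{The gradient.} Eq.~(\ref{dirichlet}) holds with $v,\mathsf K,\rho$ in
place of the one-particle quantities. Its left side is at most $2p/T$ in
modulus. For $x\ne x'$, unitarity gives
\[
\abs{G_{xx'}}\le Ce^{-\abs{x-x'}/2}\sum_{x''}e^{-\abs{x''-x}/2}
\abs{v_{x''}-v_x},
\]
so the coherence term is at most $CQ\|\nabla v\|$.

To bound the quadratic term, let $x=\{m,m+l\}$ with $0\le l\le N/2+1$, and let
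$j,j'\in\{j_0,j_0+1\}$. The matrix element from $x$ to $\{m-j,m+l+j'\}$ is
$\sqrt2K_jK_{j'}$ if $l=0$, and $K_jK_{j'}+K_{j+l}K_{j'+l}$ otherwise. By
Eq.~(\ref{kick}) it is bounded away from zero for large $N$. Any two neighboring
pairs have a common target of this form. The quadratic term is therefore at most
$-c\|\nabla v\|^2$, and
\[
\|\nabla v\|^2\le C(Q^2+p/T)\le C\Delta p/N^3 .
\]

For some $0\le l<N/2$ we have $\sum_mv_{\{m,m+l\}}\le2/N$. Joining these pairs
to the diagonal uses fewer than $N^2$ distinct edges, so
$p\le2/N+N\|\nabla v\|$. Hence $Np\le2+C\sqrt{\Delta Np}$, which implies
$Np\le2+C\sqrt\Delta$. \hfill$\square$

\section*{Conclusion}

An arbitrarily weak local fluctuation of the interaction suffices to prove the
qualitative findings of \cite{gbf}. Dynamical localization is destroyed, no part
of the norm stays trapped, and neither fact depends on the rotation phases.
There is no threshold in $\beta$ and no exceptional initial state. The exponents
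$1/2$ and $1/3$ appear as lower bounds for high moments, for a constant force
and for one that fades like the weak chaos density. If the fluctuation persists,
weak chaos cannot be the final regime. The fourth moment outgrows it, and under
Eq.~(\ref{DL}) so does the energy.

The bounds degenerate as $\sigma\to0$, so they do not decide the fate of the
strictly deterministic map. The result of \cite{droeck} suggests that dilution
is eventually slower than any power there. We have also proved no matching upper
bounds on spreading. On the infinite lattice our energy exponents $3/11$ and
$4/11$ remain below the expected $1/2$, because a dilute tail can store entropy
at little cost in energy. On the ring there is no such tail, and the strong
chaos time scale is reached up to a logarithm.

\end{document}
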